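\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\gam}{\gamma}
\newcommand{\iso}{\cong}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Lot}{\otimes^{\mathbf L}}
\newcommand{\Fp}{\overline{\mathbb F}_p}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fract}{Fract}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\newtheorem*{prop*}{Proposition}
\newtheorem*{cor*}{Corollary}

\begin{document}

\title{Down-up algebras and their derived equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all down-up algebras, Noetherian or not, over an arbitrary field. This completes the solution of the isomorphism problem of Benkart and Roby. We prove more: down-up algebras which are Morita equivalent, or merely derived equivalent, are isomorphic.
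\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field and $\al,\be,\gam\in K$. The down-up algebra $A=A(\al,\be,\gam)$ of G.~Benkart and T.~Roby \cite{BR} is the quotient of $K\langle d,u\rangle$ by the ideal generated by
$$(R1)\qquad r_1=d^2u-\al dud-\be ud^2-\gam d,$$
$$(R2)\qquad r_2=du^2-\al udu-\be u^2d-\gam u.$$
By \cite{KMP}, $A$ is Noetherian if and only if it is a domain, if and only if $\be\neq0$.

Problem (h) of \cite{BR} asks for the classification of these algebras up to isomorphism. Put $\kappa=1-\al-\be$. As in \cite{CM}, the algebras with $\gam=0$ have type (a) if $\kappa=0$ and type (b) if $\kappa\ne0$. Those with $\gam\ne0$ have type (c) if $\kappa\neq0$ and type (d) if $\kappa=0$. P.~Carvalho and I.~Musson \cite[\S4]{CM} classified the Noetherian down-up algebras over an algebraically closed field, assuming characteristic zero in type (d). S.~Chouhy and A.~Solotar \cite{CS2} treated the case $\be=0$ over an algebraically closed field of characteristic zero. As far as we know, type (d) in positive characteristic has remained open, and no classification up to Morita or derived equivalence has been given.

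Our main result, Theorem \ref{main}, settles all three classification problems, with no restriction on the field or on the parameters. It says that two down-up algebras are derived equivalent only if one is obtained from the other by rescaling the generators and possibly, when $\be\neq0$, interchanging them.

In section 2 we show that a derived equivalence can be specialized to the algebraic closure of a finite field. There every Noetherian down-up algebra is a finite module over its centre. Reduction modulo $p$ was used in this way for enveloping algebras by A.~Tikaradze \cite{T}.

In section 3 we turn a derived equivalence into an isomorphism between suitable central localizations. This rests on the description of tilting complexes over local rings due to Yekutieli \cite{Y} and Rouquier and Zimmermann \cite{RZ}. It was combined with central localization in \cite{WZ}.

In section 4 we state the main theorem and prove it for $\be\neq0$, by reading the parameters from one local ring. The bimodule $P/P^2$ used in type (c) and the normal element used in type (d) come from \cite{CM}. The argument for $\gam=0$ is close to that of \cite{BZ}.

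In section 5 we treat $\be=0$. The main step is to recover the localizations at $u$ and at $d$ from the derived category without confusing one with the other. They are localizations of the factor ring used in \cite{CS2}.

Modules are left modules unless we say otherwise, and $K$ also denotes the module on which $d$ and $u$ act as zero. We write $D(A)$ for the unbounded derived category, and $\Hom^*(M,N)=\bigoplus_i\Hom_{D(A)}(M,N[i])$. Algebras $A,A'$ are \emph{derived equivalent} if there is a $K$-linear triangulated equivalence $D(A)\to D(A')$. Morita equivalences are also $K$-linear. The compact objects of $D(A)$ are the perfect complexes. So an equivalence preserves perfect complexes, and hence also the subcategory $D_f(A)$ of complexes with finite dimensional total cohomology. Primed symbols refer to a second algebra $A'=A(\al',\be',\gam')$.

\subsection{}\label{dg}
If $\al,\be,\gam$ lie in a commutative ring $\Lambda$, let $A_\Lambda=\Lambda\langle d,u\rangle/(r_1,r_2)$. Let $\cA_\Lambda=\Lambda\langle d,u,\rho_1,\rho_2,\tau\rangle$ be the dg algebra with generators of degrees $0,0,-1,-1,-2$ and differential
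$$\partial\rho_1=r_1,\qquad \partial\rho_2=r_2,\qquad \partial\tau=d\rho_2-\rho_1u+\be(\rho_2d-u\rho_1).$$
We have $\partial^2\tau=0$ because $dr_2-r_1u=-\be(du^2d-ud^2u)$ and $r_2d-ur_1=du^2d-ud^2u$. This is a resolution of the kind studied in \cite{G}. We omit the subscript when $\Lambda=K$.

\begin{lem*}
The map $\cA_\Lambda\to A_\Lambda$ is a quasi-isomorphism, and the words $u^i(du)^jd^k$ form a $\Lambda$-basis of $A_\Lambda$.
\end{lem*}
\begin{proof}
Attach a word in $d,u$ to each monomial of $\cA_\Lambda$ by replacing $\rho_1,\rho_2,\tau$ with $ddu$, $duu$, $dduu$. Order words first by length and then lexicographically with $d>u$. This filters $\cA_\Lambda$ by subcomplexes. The associated graded differential is $\rho_1\mapsto ddu$, $\rho_2\mapsto duu$, $\tau\mapsto d\rho_2-\rho_1u$.

Fix a word. Extend each occurrence of $du$ in it by the preceding letter if that is $d$, and by the following letter if that is $u$. The resulting segments are disjoint. So the graded piece belonging to the word is a tensor product, with one factor for each segment. A segment $du$ contributes $\Lambda$. A segment $ddu$ or $duu$ contributes an acyclic complex $\Lambda\to\Lambda$, and $dduu$ contributes an acyclic complex $\Lambda\to\Lambda^2\to\Lambda$. Thus the piece is acyclic unless the word has the form $u^i(du)^jd^k$, in which case it is $\Lambda$ in degree $0$. Induction along the filtration finishes the proof.
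\end{proof}

\subsection{}\label{ext}
The bimodule resolution of $A$ associated with $\cA$ is the one found in \cite{CS1} and displayed in \cite[\S3]{CS2}. For modules $H,H'$ and $E=\Hom_K(H,H')$, it computes $\Ext_A^*(H,H')$ from a complex
$$E\longrightarrow E^2\longrightarrow E^2\longrightarrow E$$
whose last map is $(f_1,f_2)\mapsto df_2-f_1u+\be(f_2d-uf_1)$. In particular $A$ has global dimension at most $3$.

\begin{lem*}
Let $\be=0$ and let $M,N$ be nonzero objects of $D_f(A)$. Suppose that $u$ is not injective on the lowest nonzero cohomology $H^a(M)$, and $d$ is not surjective on the highest nonzero cohomology $H^b(N)$. Then $\Hom^*(M,N)\neq0$.
\end{lem*}
\begin{proof}
Put $H=H^a(M)$ and $H'=H^b(N)$. Since the global dimension is at most $3$, we have $\Hom(M,N[3+b-a])=\Ext^3_A(H,H')$. This equals
$$E/(dE+Eu)=\Hom_K(\Ker u|_H,\;H'/dH')\neq0.\qedhere$$
\end{proof}

\subsection{}\label{gwa}
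Suppose $\be\ne0$, and put $x=ud$, $y=du$. By \cite[\S2]{KMP}, $R=K[x,y]$ is a polynomial ring, and $A$ is a free $R$-module on either side with basis $1,u^i,d^i$ $(i\geq1)$. For $r\in R$ we have $dr=\sigma(r)d$ and $ru=u\sigma(r)$, where $\sigma$ is the automorphism
$$\sigma(x)=y,\qquad\sigma(y)=\al y+\be x+\gam .$$
By the \emph{degree} of a division ring we mean the square root of its dimension over its centre.

\begin{lem*}
If $K=\Fp$ and $\be\ne0$, then $\sigma$ has finite order $\ell$. The algebra $A$ is a finite module over its centre, the centre is a finitely generated $K$-algebra, and $\Fract(A)$ has degree $\ell$.
\end{lem*}
\begin{proof}
The affine map $\sigma$ is defined over a finite field, so it has finite order. We have $d^\ell u=\sigma^\ell(x)d^{\ell-1}=ud^\ell$, so $d^\ell$ is central, and so likewise is $u^\ell$. Hence $A$ is finite over the finitely generated central subalgebra $R^\sigma[d^\ell,u^\ell]$. Finally $\Fract(A)$ is the quotient ring of $K(x,y)[u^{\pm1};\sigma]$, and has centre $K(x,y)^\sigma(u^\ell)$.
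\end{proof}

\section{Specialization of Derived Equivalences}

The parameters are arbitrary in this section. We must show that a derived equivalence is described by finitely many scalars. For this we use Lemma \ref{dg} and Keller's idea of lifting an action up to homotopy \cite{Ke2}.

\subsection{}\label{lift}
Let $T$ be a bounded complex of finitely generated projective $A'$-modules with $\Hom(T,T[i])=0$ for $i\neq0$. Let $\iota:A\to\End_{D(A')}(T)^{\op}$ be an isomorphism.

\begin{lem*}
The map $\iota$ is induced by a right dg action of $\cA$ on $T$ which commutes with $A'$.
\end{lem*}
\begin{proof}
Let $d,u$ act by chain maps representing $\iota(d),\iota(u)$. Then $r_1,r_2$ act by null-homotopic maps, and we let $\rho_1,\rho_2$ act by corresponding homotopies. Now $\partial\tau$ acts by a cocycle of degree $-1$. It is a coboundary because $\Hom(T,T[-1])=0$, so the action of $\tau$ can be chosen too.
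\end{proof}

Thus $X=T\Lot_{\cA}A$ is a complex of $A'$-$A$-bimodules which is isomorphic to $T$ in $D(A')$, with right action inducing $\iota$. We use the following form of \cite[\S6.1]{Ke1}: if $T$ also generates $D(A')$, then $X\Lot_A-$ is an equivalence $D(A)\to D(A')$.

\subsection{}\label{spec}
\begin{prop*}
If $A$ and $A'$ are derived equivalent, then there is a finitely generated subring $\Lambda$ of $K$, containing the six parameters, with the following property. For every homomorphism from $\Lambda$ to a field $k$, the $k$-algebras $A_k$ and $A'_k$ are derived equivalent.
\end{prop*}
\begin{proof}
Apply \ref{lift} to the image $T$ of $A$ under an equivalence. We obtain $X$ such that $F=X\Lot_A-$ is an equivalence. Choose $T'$ with $F(T')\iso A'$. Then $F$ identifies $\End(T')^{\op}$ with $A'$, and \ref{lift} gives a complex of $A$-$A'$-bimodules $Y=T'\Lot_{\cA'}A'$.

By construction the cohomology of $X\Lot_AY$ is the bimodule $A'$ in degree $0$. Hence $X\Lot_AY\iso A'$ in the derived category of bimodules. So $Y\Lot_{A'}-$ is quasi-inverse to $F$, and evaluating at $A$ gives $Y\Lot_{A'}X\iso A$ as well.

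The complexes $T,T'$ and the actions of the generators of $\cA,\cA'$ are given by finitely many matrices over $A'$ and $A$. Let $\Lambda$ be generated by the parameters and by the coefficients of the matrix entries in the basis of Lemma \ref{dg}. Since $A_\Lambda\subseteq A$ and $A'_\Lambda\subseteq A'$, the identities among these matrices hold over $\Lambda$. We get dg bimodules $T_\Lambda,T'_\Lambda$ and complexes of bimodules
$$X_\Lambda=T_\Lambda\Lot_{\cA_\Lambda}A_\Lambda,\qquad Y_\Lambda=T'_\Lambda\Lot_{\cA'_\Lambda}A'_\Lambda .$$
All the algebras involved are free over $\Lambda$. By Lemma \ref{dg}, these complexes are perfect on the left, and their formation commutes with derived base change.

It follows that $X_\Lambda\Lot_{A_\Lambda}Y_\Lambda$ is a perfect complex of left $A'_\Lambda$-modules. Represent it by a bounded complex of finitely generated projectives. Over $K$, the isomorphism $X\Lot_AY\iso A'$ becomes a homotopy equivalence of left complexes, which again involves finitely many coefficients. Enlarge $\Lambda$ to contain them.

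The cohomology of $X_\Lambda\Lot_{A_\Lambda}Y_\Lambda$ is now the left module $A'_\Lambda$ in degree $0$. The right action on it is given by an endomorphism of the algebra $A'_\Lambda$. This endomorphism becomes the identity over $K$, so it is the identity. Thus $X_\Lambda\Lot_{A_\Lambda}Y_\Lambda\iso A'_\Lambda$ as complexes of bimodules. After a further enlargement we also have $Y_\Lambda\Lot_{A'_\Lambda}X_\Lambda\iso A_\Lambda$. Applying $-\Lot_\Lambda k$ gives mutually inverse complexes of bimodules over $k$.
\end{proof}

\section{Localization at the Centre}

In this section $S$ and $S'$ are domains which are finite modules over their centres $Z$ and $Z'$. We assume that $Z$ and $Z'$ are finitely generated $K$-algebras, and that $F:D(S)\to D(S')$ is a $K$-linear triangulated equivalence. Put $T=F^{-1}(S')$.

\subsection{}\label{centre}
For $z\in Z$ and $M\in D(S)$, let $z_M$ be multiplication by $z$ on $M$. The invariance of the centre is due to Rickard \cite[Proposition 9.2]{Ri}. We need it in the following form.

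\begin{lem*}
There is a $K$-algebra isomorphism $\phi:Z\to Z'$ such that $F(z_M)$ acts on $H^*(FM)$ as multiplication by $\phi(z)$, for all $z$ and $M$.
\end{lem*}
\begin{proof}
The map $F(z_T)$ is central in $\End(S')$, so it is multiplication by some $\phi(z)\in Z'$. Since $H^i(FM)=\Hom(T,M[i])$, the stated property follows from the naturality of $z_M$. Define $\phi':Z'\to Z$ in the same way from $F^{-1}$. Then $z$ and $\phi'\phi(z)$ act alike on $H^*(T)$. As $T$ generates $D(S)$, the complex $T\otimes_Z\Fract(Z)$ is not acyclic, so $H^*(T)$ is a faithful $Z$-module. Hence $\phi'\phi=1$, and by symmetry $\phi\phi'=1$.
\end{proof}

\subsection{}\label{local}
Call a completely prime ideal $P$ of $S$ \emph{admissible} if $(P\cap Z)S$ contains a power of $P$. The zero ideal is admissible.

\begin{prop*}
Let $P$ be admissible, $\fp=P\cap Z$ and $\fp'=\phi(\fp)$. Then $S_\fp$ is a local ring with maximal ideal $P_\fp$, and $\phi$ extends to an isomorphism $\Psi:S_\fp\to S'_{\fp'}$.
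\end{prop*}
\begin{proof}
Since $S_\fp$ is finite over $Z_\fp$, its Jacobson radical contains $\fp S_\fp$, and hence contains $P_\fp$. The quotient $S_\fp/P_\fp$ is a domain of finite dimension over a field, so it is a division ring. This proves the first claim.

Since $T$ is perfect, $\Hom(T_\fp,T_\fp[i])=\Hom(T,T[i])_\fp$. This is zero for $i\ne0$, and is the opposite ring of $S'_{\fp'}$ for $i=0$. Represent $T_\fp$ by a bounded complex of finitely generated free modules whose differentials have entries in $P_\fp$. Let $a\le b$ be the extreme degrees in which it is nonzero. A map from the term of degree $a$ to the term of degree $b$ with an entry equal to $1$ defines a chain map $T_\fp\to T_\fp[b-a]$. It is not null-homotopic, so $a=b$.

Thus $T_\fp$ is a shift of $S_\fp^m$ for some $m$, and $S'_{\fp'}\iso M_m(S_\fp)$ compatibly with $\phi$. As $S'$ is a domain, $m=1$.
\end{proof}

\begin{cor*}
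\begin{itemize}
\item[i)] $\Fract(S)$ and $\Fract(S')$ have the same degree.
\item[ii)] If $P$ is admissible, then $P'=S'\cap\Psi(P_\fp)$ is completely prime, $P'\cap Z'=\fp'$ and $\Psi(P_\fp)=P'_{\fp'}$. The induced isomorphism
$$\psi:\Fract(S/P)\longrightarrow\Fract(S'/P')$$
carries $Z/\fp$ onto $Z'/\fp'$.
\end{itemize}
\end{cor*}
\begin{proof}
For i) take $P=0$. Part ii) holds because $\Psi(P_\fp)$ is the maximal ideal of the local ring $S'_{\fp'}$.
\end{proof}

\section{The Classification of Down-up Algebras}

\subsection{}\label{related}
We say that $(\al,\be,\gam)$ and $(\al',\be',\gam')$ are \emph{related} if $\gam$ and $\gam'$ are both zero or both nonzero, and either
$$(\al',\be')=(\al,\be),\qquad\text{or}\qquad \be\ne0\ \text{ and }\ (\al',\be')=(-\al\be^{-1},\be^{-1}).$$
This is an equivalence relation. Related triples give isomorphic algebras, as noted in \cite[4.1]{CM}. Indeed, rescaling $d$ rescales $\gam$. If $\be\neq0$, interchanging $d$ and $u$ replaces the parameters by $(-\al\be^{-1},\be^{-1},-\gam\be^{-1})$.

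\subsection{}\label{main}
\begin{thm*}
Let $K$ be any field, and let $A=A(\al,\be,\gam)$ and $A'=A(\al',\be',\gam')$ be any down-up algebras over $K$. The following are equivalent.
\begin{itemize}
\item[i)] The triples $(\al,\be,\gam)$ and $(\al',\be',\gam')$ are related.
\item[ii)] $A$ and $A'$ are isomorphic.
\item[iii)] $A$ and $A'$ are Morita equivalent.
\item[iv)] $A$ and $A'$ are derived equivalent.
\end{itemize}
\end{thm*}

Each of i), ii), iii) implies the next condition. The rest of this section and section 5 prove that iv) implies i).

\subsection{}\label{reduce}
Whether the triples are related depends only on which of the elements
$$\gam,\quad\gam',\quad\al-\al',\quad\be-\be',\quad\be\be'-1,\quad\al+\al'\be$$
are zero. Take $\Lambda$ as in Proposition \ref{spec}, and adjoin the inverses of those elements in the list which are nonzero. The quotient of $\Lambda$ by a maximal ideal is a finite field, and exactly the same elements vanish there. So \emph{from now on we assume that $K=\Fp$}, and we fix an equivalence $F:D(A)\to D(A')$.

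Suppose $\be\neq0$. By Lemma \ref{gwa}, the endomorphism ring of a perfect complex over $A$ is a finite module over the Noetherian centre of $A$. Applying this to $F^{-1}(A')$ shows that $A'$ is Noetherian, so $\be'\neq0$. By symmetry, $\be=0$ if and only if $\be'=0$.

For the remainder of this section let $\be\be'\ne0$. Then section 3 applies with $S=A$ and $S'=A'$, and we use its notation.

\subsection{}\label{ab}{\bf Proof of Theorem \ref{main} for types (a) and (b).}

Let $\gam=0$, and grade $A$ by $\deg d=\deg u=1$. Put $P=(d,u)$. Then $A/\fp A$ is a finite dimensional graded algebra, so $P$ is admissible. By Corollary \ref{local}, $P'$ has codimension one and $A/P^4\iso A'/(P')^4$.

Write $P'=(\delta,\upsilon)$ with $\delta=d'-a$ and $\upsilon=u'-b$, where $a,b\in K$. Since $\dim A/P^3=7$, the expansions of $r_1',r_2'$ in $\delta,\upsilon$ have no terms of degree less than $3$. Their linear terms are
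$$\kappa'(2ab\,\delta+a^2\upsilon)-\gam'\delta,\qquad \kappa'(b^2\delta+2ab\,\upsilon)-\gam'\upsilon .$$
Hence $\kappa'a^2=0$ and $\gam'=2\kappa'ab=0$. The expansions equal their cubic parts, which are $r_1'(\delta,\upsilon)$ and $r_2'(\delta,\upsilon)$.

Now pass to associated graded algebras, and rename $\delta,\upsilon$ as $d,u$. We get an automorphism $g$ of $V=Kd+Ku$ which carries $Kr_1+Kr_2$ onto $Kr_1'+Kr_2'$ in $V^{\otimes3}$. The image of $Kr_1+Kr_2$ in the commutative polynomial ring is spanned by $\kappa d^2u$ and $\kappa du^2$. So $\kappa=0$ if and only if $\kappa'=0$.

Suppose $\kappa\ne0$. Then $g$ preserves the greatest common divisor $du$ of these two polynomials up to a scalar, so $g$ is diagonal or antidiagonal. In the first case $g(r_1)\in Kr_1'$, which gives $(\al',\be')=(\al,\be)$. In the second case $u^2d-\al udu-\be du^2\in Kr_2'$, which gives $\be\be'=1$ and $\al'\be=-\al$.

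Suppose $\kappa=0$, and put $c=du-ud$. Then $r_1=dc+\be cd$ and $r_2=cu+\be uc$. Hence
$$Kr_1+Kr_2=\{vc-c\,\theta(v)\mid v\in V\},\qquad \theta(d)=-\be d,\quad\theta(u)=-\be^{-1}u.$$
The elements $dc,uc,cd,cu$ are linearly independent and $g(c)=(\det g)c$. Therefore $\theta'=g\theta g^{-1}$, and $\be'=\be^{\pm1}$. Since $\al=1-\be$ and $\al'=1-\be'$, the triples are related.

By symmetry, we may assume from now on in this section that $\gam\gam'\neq0$.

\subsection{}\label{c}{\bf Proof of Theorem \ref{main} for type (c).}

Let $\kappa\ne0$ and $c=\gam/\kappa$. The maximal ideal $\fn=(x-c,y-c)$ of $R$ is $\sigma$-stable. So $P=\fn A$ is an ideal, and $A/P=K[u^{\pm1}]$ with $d=cu^{-1}$. The group $\langle\sigma\rangle$ is finite and fixes $\fn$, so $\fn$ is the only prime of $R$ containing $\fn\cap R^\sigma$. Hence $P$ is admissible.

By Corollary \ref{local}, $A'/P'$ is an infinite dimensional commutative domain. In it the relations read
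$$d'(\kappa'd'u'-\gam')=u'(\kappa'd'u'-\gam')=0,$$
so $\kappa'd'u'=\gam'\neq0$. Thus $A'$ has type (c) and $P'\supseteq\fn'A'$. Equality holds because the proper quotients of $K[(u')^{\pm1}]$ are finite dimensional.

The integral closure of $Z/\fp$ in $K(u)$ is $K[u^{\pm1}]$, and similarly for $A'$. So $\psi$ maps $K[u^{\pm1}]$ onto $K[(u')^{\pm1}]$, and $\psi(u)=\lambda(u')^{\pm1}$ for some $\lambda\in K^*$.

Consider the $K(u)$-bimodule $P_\fp/P_\fp^2$. Since $A$ is free over $R$, it has right basis $x-c$, $y-c$. The operator $\theta(m)=u^{-1}mu$ is right linear and acts on this basis as $\sigma$ does. Its characteristic polynomial is therefore $t^2-\al t-\be$. The isomorphism $\Psi$ carries $\theta$ to $\theta'$ or to $(\theta')^{-1}$. Hence $t^2-\al't-\be'$ equals $t^2-\al t-\be$ or $t^2+\al\be^{-1}t-\be^{-1}$, and the triples are related.

\subsection{}\label{d}{\bf Proof of Theorem \ref{main} for type (d).}

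By \ref{ab}, \ref{c} and symmetry, we may assume that both algebras have type (d). Put $\eta=-\be$, so that $\al=1+\eta$. We must show that $\eta'=\eta^{\pm1}$.

The eigenvalues of $\sigma$ on $K+Kx+Ky$ are $1,1,\eta$. So the order of $\sigma$ is a power of $p$ if and only if $\eta=1$. By Lemma \ref{gwa} and Corollary \ref{local} i), $\sigma$ and $\sigma'$ have the same order. Hence we may assume $\eta\ne1\ne\eta'$.

Let $w=du-ud+\gam(\eta-1)^{-1}$. The defining relations can be written as
$$dw=\eta wd,\qquad wu=\eta uw .$$
So $w$ is normal, a power of $w$ is central, and $A/wA$ is the first Weyl algebra. In characteristic $p$ this is a domain which is Azumaya of rank $p^2$ over its centre, the polynomial ring $O=K[d^p,u^p]$; see \cite{Re}. In particular $P=wA$ is admissible.

We claim that $P'=w'A'$. The division ring $\Fract(A'/P')\iso\Fract(A/P)$ has degree $p$, and its centre has transcendence degree $2$. The image of $d'$ in it is nonzero, for otherwise $(R2)$ would give $u'=0$ too. If the image of $w'$ were nonzero, then taking reduced norms in $d'w'=\eta'w'd'$ would give $(\eta')^p=1$, that is, $\eta'=1$. Hence $w'\in P'$. A nonzero ideal of the Weyl algebra meets its centre, so the transcendence degree forces $P'=w'A'$.

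It follows that $\Psi(w)=w'\varepsilon$ for a unit $\varepsilon$ of $A'_{\fp'}$. Let $\nu$ be the automorphism of $\Fract(O)$ induced by $a\mapsto w^{-1}aw$. Inner automorphisms act trivially on the centre of $\Fract(A'/P')$, so $\psi\nu=\nu'\psi$ on $\Fract(O)$. Moreover $O$ is the integral closure of $Z/\fp$ in $\Fract(O)$, so $\psi(O)=O'$. Now
$$\nu(d^p)=\eta^pd^p,\qquad\nu(u^p)=\eta^{-p}u^p,\qquad\eta^p\ne1 .$$
Thus $\fm=(d^p,u^p)$ is the only $\nu$-stable maximal ideal of $O$, and the eigenvalues of $\nu$ on $\fm/\fm^2$ are $\eta^{\pm p}$. The same holds for $\nu'$. Therefore $(\eta')^p=\eta^{\pm p}$, and $\eta'=\eta^{\pm1}$. This proves Theorem \ref{main} for Noetherian down-up algebras.

\section{The Non-Noetherian Case}

In this section $K=\Fp$, $\be=\be'=0$, and $F:D(A)\to D(A')$ is an equivalence. We must show that $\al=\al'$, and that $\gam=0$ if and only if $\gam'=0$.

There is an antiautomorphism of $A$ which interchanges $d$ and $u$. Combined with vector space duality, it gives a duality $M\mapsto M^*$ of $D_f(A)$.

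\subsection{}\label{rings}
Let $S=A[u^{-1}]$ and $\tilde S=A[d^{-1}]$ be obtained by inverting $u$ and $d$. With $w=du-\al ud-\gam$ we have $r_1=dw$ and $r_2=wu$. So both rings are localizations of $A/(w)$. In this factor ring put $x=ud$ and $\sigma(x)=\al x+\gam$. Then $du=\sigma(x)$, $xu=u\sigma(x)$ and $dx=\sigma(x)d$.

If $\al=0$, then $S=K[u^{\pm1}]$ with $d=\gam u^{-1}$, and we put $n=1$.

If $\al\ne0$, then $\sigma$ is an automorphism of $K[x]$ of some finite order $n$. In this case $S=K[x][u^{\pm1};\sigma]$, and $\Fract(S)$ has degree $n$. As in Lemma \ref{gwa}, the elements $\xi=d^n$ and $\zeta=u^n$ are central in $A/(w)$. Their product is $\prod_{i=1}^n\sigma^i(x)$, which generates $K[x]^\sigma$. Hence the centres of $S$, $\tilde S$ and $\hat S=S[\xi^{-1}]$ are, respectively,
$$K[\xi,\zeta^{\pm1}],\qquad K[\xi^{\pm1},\zeta],\qquad K[\xi^{\pm1},\zeta^{\pm1}].$$

All these rings are domains which are finite over finitely generated centres. In particular their simple modules are finite dimensional.

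\subsection{}\label{ore}
From $(du)u=u(\al du+\gam)$ we get $du^{k+1}\in u^kA$. So the powers of $u$ form a right Ore set. Left multiplication by $u$ is injective by Lemma \ref{dg}. Hence $S$ is a right ring of fractions of $A$. As a left module it is the direct limit of $A\to A\to\cdots$, the maps being right multiplication by $u$.

Thus $S\Lot_AS=S$, and restriction identifies $D(S)$ with a full subcategory of $D(A)$. For $M\in D(A)$, the complex $M^+=\RHom_A(S,M)$ is the homotopy limit of $M\xleftarrow{u}M\xleftarrow{u}\cdots$. So $D(S)$ consists of the $M$ such that $u$ is bijective on $H^*(M)$.

By the antiautomorphism, $\tilde S$ is flat as a right $A$-module, and $\tilde S\otimes_AM$ is the direct limit of $M\xrightarrow{d}M\xrightarrow{d}\cdots$. So $D(\tilde S)$ is the full subcategory of those $M$ such that $d$ is bijective on $H^*(M)$. If $\al\ne0$, then $D(\hat S)=D(S)\cap D(\tilde S)$.

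Put $\cU=D(S)\cap D_f(A)$ and $\cV=D(\tilde S)\cap D_f(A)$. The duality interchanges $\cU$ and $\cV$. For $M\in D_f(A)$ we have $H^i(M^+)=\bigcap_ku^kH^i(M)$. So there is a triangle
$$M^+\longrightarrow M\longrightarrow M^-\longrightarrow M^+[1]$$
with $M^+\in\cU$ and with $u$ nilpotent on $H^*(M^-)$. By adjunction, $\Hom^*(N,M)=\Hom^*(N,M^+)$ for $N\in\cU$.

The \emph{support} of $N\in\cU$ is the support of $H^*(N)$ over the centre of $S$. It is a finite set of maximal ideals. If $N_1,N_2\in\cU$ have disjoint supports, then $\Hom^*(N_1,N_2)=0$.

\subsection{}\label{escape}
We now describe $\cU$ in terms of the category $D_f(A)$ alone. Say that a sequence $(N_j)$ in $D_f(A)$ \emph{escapes} if, for each $M\in D_f(A)$, we have $\Hom^*(N_j,M)=0$ for all large $j$. Let $\cU^\dagger$ consist of those $M\in D_f(A)$ such that, for every escaping sequence $(N_j)$, we have $\Hom^*(M,N_j)=0$ for all large $j$.

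\begin{lem*}
A sequence $(N_j)$ escapes if and only if, after deleting finitely many terms, all $N_j$ lie in $\cU$ and each maximal ideal lies in only finitely many of their supports.
\end{lem*}
\begin{proof}
The condition is sufficient because $\Hom^*(N_j,M)=\Hom^*(N_j,M^+)$.

Conversely, suppose that $(N_j)$ escapes. Since $K^+=0$, we have $\Hom^*(N_j^+,K)=0$. So $\Hom^*(N_j^-,K)=\Hom^*(N_j,K)$, which vanishes for large $j$. By Lemma \ref{ext}, $N_j^-=0$ for such $j$, that is, $N_j\in\cU$.

Given a maximal ideal $\fm$ of the centre of $S$, let $L$ be the direct sum of the finitely many simple $S/\fm S$-modules. If $\fm$ is in the support of $N_j$, then the highest cohomology of the $\fm$-primary component of $N_j$ has a nonzero map to $L$. So $\Hom^*(N_j,L)\ne0$, and this happens for only finitely many $j$.
\end{proof}

\begin{prop*}
If $\al=0\neq\gam$, then $\cU^\dagger=D_f(A)$. In all other cases $\cU^\dagger=\cU\ne D_f(A)$.
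\end{prop*}
\begin{proof}
Let $\al=0\ne\gam$. Since $d=\gam u^{-1}$ in $S$, the Lemma shows that $(N_j^*)$ escapes whenever $(N_j)$ does. As $\Hom^*(M,N_j)\iso\Hom^*(N_j^*,M^*)$, every $M$ lies in $\cU^\dagger$.

Now suppose that $\al\ne0$ or $\gam=0$. The Lemma gives $\cU\subseteq\cU^\dagger$. Choose distinct elements $t_j\in K^*$ and put
$$N_j=S/(Sx+S(u^n-t_j)).$$
These modules have dimension $n$ and disjoint supports, so they form an escaping sequence. Since $x=ud$ kills the generator, $d$ is not bijective on $N_j$, and hence not surjective.

If $M\notin\cU$, then $M^-\neq0$, and Lemma \ref{ext} gives $\Hom^*(M^-,N_j)\neq0$ for all $j$. On the other hand $\Hom^*(M^+,N_j)=0$ for large $j$. So $\Hom^*(M,N_j)\ne0$ for large $j$, and $M\notin\cU^\dagger$. Finally $K\notin\cU$.
\end{proof}

\subsection{}\label{restrict}
By Proposition \ref{escape}, $\al=0\ne\gam$ if and only if $\al'=0\neq\gam'$. This proves the theorem when either condition holds, and we exclude that case from now on.

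\begin{cor*}
$F$ restricts to equivalences $D(S)\to D(S')$ and $D(\tilde S)\to D(\tilde S')$.
\end{cor*}
\begin{proof}
Proposition \ref{escape} gives $F(\cU)=\cU'$. Applied to the equivalence $M\mapsto F(M^*)^*$ from $D_f(A)$ to $D_f(A')$, it gives $F(\cV)=\cV'$.

Let $C'$ be the cone of right multiplication by $u'$ on $A'$, and put $C=F^{-1}(C')$. An object $M'$ lies in $D(S')$ if and only if $\Hom^*(C',M')=0$. For $M\in D(S)$ we therefore have
$$F(M)\in D(S')\iff\Hom^*_{D(S)}(S\Lot_AC,M)=0 .$$
This condition holds for every simple $S$-module $M$, since $M\in\cU$. But $S\Lot_AC$ is perfect. If it were nonzero, its highest cohomology would be finitely generated and would have a simple quotient. So $S\Lot_AC=0$, and $F(D(S))\subseteq D(S')$. The same argument applies to $F^{-1}$, and with $d$ in place of $u$.
\end{proof}

\subsection{}\label{zero}{\bf Proof of Theorem \ref{main} for $\be=0$.}

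We can now apply section 3 to $S$ and $S'$. The centre of $S$ has Krull dimension $1$ if $\al=0$, and $2$ otherwise. So $\al=0$ if and only if $\al'=0$. In that case $\gam=\gam'=0$, because of the exclusion made in \ref{restrict}.

Assume $\al\al'\ne0$. By Corollary \ref{local} i), $n=n'$. By Corollary \ref{restrict}, $F$ also restricts to an equivalence $D(\hat S)\to D(\hat S')$. Lemma \ref{centre} gives isomorphisms of centres for $S$, $\tilde S$ and $\hat S$. Taking $M=F^{-1}(\hat S')$ in that lemma shows that the first two are restrictions of the third. We denote all three by $\phi$. Thus
$$\phi(K[\xi,\zeta^{\pm1}])=K[\xi',(\zeta')^{\pm1}],\qquad \phi(K[\xi^{\pm1},\zeta])=K[(\xi')^{\pm1},\zeta'].$$
Comparing units in the first equation gives $\phi(\zeta)\in K^*(\zeta')^{\pm1}$, and the second equation rules out the negative exponent. The same reasoning applies to $\xi$. Hence
$$\phi(\zeta)\in K^*\zeta',\qquad\phi(\xi)\in K^*\xi'.\eqno(*)$$

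Suppose $\al\neq1$, so that $n\ge2$. Put $c=\gam/(1-\al)$ and $v=x-c$. Then $\sigma(v)=\al v$. So $v$ is normal in $S$, $v^n$ is central, and $S/vS=K[u^{\pm1}]$ with $d=cu^{-1}$. Thus $P=vS$ is admissible.

By Corollary \ref{local}, $S'/P'$ is an infinite dimensional commutative domain, and in it $(1-\al')x'=\gam'$. If $\al'=1$, this gives $\gam'=0$ and $n'=1$, a contradiction. So $\al'\neq1$ and $v'\in P'$. As in \ref{c}, it follows that $P'=v'S'$.

By $(*)$ we have $\psi(u)^n\in K^*(u')^n$, so $\psi(u)\in K^*u'$. The bimodule $P_\fp/P_\fp^2$ is spanned by $v$ over $K(u)$, and the operator $m\mapsto u^{-1}mu$ on it is the scalar $\al$. Applying $\Psi$ gives $\al=\al'$. Moreover $\gam=0$ if and only if $\xi\in\fp$. By $(*)$ this holds if and only if $\xi'\in\fp'$, that is, if and only if $\gam'=0$.

By symmetry the only remaining case is $\al=\al'=1$. Here $n=1$ if $\gam=0$ and $n=p$ if $\gam\ne0$. Since $n=n'$, the triples are related. This completes the proof of Theorem \ref{main}.

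\section{Concluding Remarks}

\subsection{}
Condition i) of Theorem \ref{main} is unchanged by field extension. So two down-up algebras over $K$ which become derived equivalent over some extension of $K$ are already isomorphic over $K$.

\subsection{}
The theorem classifies the algebras, and does not describe the equivalences between them. These need not be shifts of Morita equivalences, as the following observation, not used above, indicates. Suppose $\be\gam\neq0$. By \ref{ext}, $\Ext^i_A(K,K)$ is one dimensional for $i=0,3$ and zero otherwise. Since $A$ is twisted Calabi--Yau of dimension $3$ \cite{CS1}, the module $K$ is spherical in the sense of \cite{ST}. The corresponding twist takes $A$ to a complex with cohomology in degrees $0$ and $2$.

We do not know whether an arbitrary algebra which is derived equivalent to a down-up algebra must be Morita equivalent to it.

\begin{thebibliography}{99}

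\bibitem{BZ} J. Bell and J. J. Zhang, An isomorphism lemma for graded rings, Proc. Amer. Math. Soc. 145 (2017), 989--994.

\bibitem{BR} G. Benkart and T. Roby, Down-up algebras, J. Algebra 209 (1998), 305--344.

\bibitem{CM} P. A. A. B. Carvalho and I. M. Musson, Down-up algebras and their representation theory, J. Algebra 228 (2000), 286--310; arXiv:math/9903120.

\bibitem{CS1} S. Chouhy and A. Solotar, Projective resolutions of associative algebras and ambiguities, J. Algebra 432 (2015), 22--61.

\bibitem{CS2} S. Chouhy and A. Solotar, Isomorphisms of non noetherian down-up algebras, arXiv:1611.02645.

\bibitem{G} V. Ginzburg, Calabi--Yau algebras, arXiv:math/0612139.

\bibitem{Ke1} B. Keller, Deriving DG categories, Ann. Sci. \'Ecole Norm. Sup. (4) 27 (1994), 63--102.

\bibitem{Ke2} B. Keller, Bimodule complexes via strong homotopy actions, Algebr. Represent. Theory 3 (2000), 357--376.

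\bibitem{KMP} E. Kirkman, I. M. Musson and D. S. Passman, Noetherian down-up algebras, Proc. Amer. Math. Soc. 127 (1999), 3161--3167.

\bibitem{Re} P. Revoy, Alg\`ebres de Weyl en caract\'eristique $p$, C. R. Acad. Sci. Paris S\'er. A 276 (1973), 225--228.

\bibitem{Ri} J. Rickard, Morita theory for derived categories, J. London Math. Soc. (2) 39 (1989), 436--456.

\bibitem{RZ} R. Rouquier and A. Zimmermann, Picard groups for derived module categories, Proc. London Math. Soc. (3) 87 (2003), 197--225.

\bibitem{ST} P. Seidel and R. Thomas, Braid group actions on derived categories of coherent sheaves, Duke Math. J. 108 (2001), 37--108.

\bibitem{T} A. Tikaradze, On automorphisms of enveloping algebras, arXiv:1705.08035.

\bibitem{WZ} Q. Wu and R. Zhu, Derived equivalences for a class of PI algebras, arXiv:2107.03594.

\bibitem{Y} A. Yekutieli, Dualizing complexes, Morita equivalence and the derived Picard group of a ring, J. London Math. Soc. (2) 60 (1999), 723--746.

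\end{thebibliography}

\end{document}
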